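\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}
\def\CC{{\mathbb C}}
\def\MM{{\mathbb M}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\LL{{\mathfrak L}}
\def\NN{{\mathfrak N}}
\def\vac{{\mathbf 1}}
\def\vnat{V^\natural}
\def\wt{{\rm wt}\,}
\def\Aut{{\rm Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\centerline{Claude. Autonomous unpublished manuscript}
\begin{center}
{\Large\bf A continuum of maximal invariant integral forms in vertex operator algebras}
\end{center}

\begin{abstract}
Let $G$ be a finite group of automorphisms of a simple vertex operator algebra $V\ne\CC\vac$. We prove that if $V$ has one $G$-invariant integral form, then it has $2^{\aleph_0}$ pairwise nonisomorphic maximal ones. The Moonshine VOA has a continuum of positive definite Monster-invariant forms which are integral lattices, contain the Virasoro element and are maximal with these properties. A first invariant form exists if $V$ is strongly finitely generated and $G$ preserves a rational form. Finite generation is not enough: we construct a simple VOA over $\QQ$, generated in weight 2, which has no integral form.
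\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a vertex operator algebra (VOA) and let $G\le\Aut(V)$ be finite. We ask whether $V$ has a $G$-invariant integral form, and how many it has. Any form contains many smaller ones, so it is the maximal forms which should be counted.

Dong and Griess \cite{DG1} constructed invariant forms in several VOAs of lattice type, and a Monster-invariant form in the Moonshine VOA $\vnat$ of \cite{FLM}. They later made the inner products integral \cite{DG2}, and Carnahan \cite{C} found a self-dual Monster-invariant form. Simon \cite{S} classified maximal invariant forms in the weight 2 algebras of dihedral VOAs. Griess \cite[Topics 8.1--8.3]{G} asked for uniqueness or finiteness theorems for maximal forms of entire VOAs. Recently Barake, Franc, Mason and Nasserden \cite[Theorem F]{BFMN} showed that a strongly finitely generated VOA of CFT type over $\QQ$ has an integral form, and a maximal one if it is simple with $L(1)V_1=0$. They also give two maximal $p$-adic forms of the Heisenberg VOA, and an example showing that finite dimensional weight spaces do not guarantee a form.

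Our main result counts the maximal forms in every simple VOA $V\ne\CC\vac$, for every $G$. \emph{If there is a $G$-invariant integral form at all, then there are exactly $2^{\aleph_0}$ isomorphism classes of maximal $G$-invariant integral forms} (\ref{main}). The proof turns any one form into an explicit family, indexed by a real interval, no two members of which lie in a common integral form (\ref{family}).

One might hope to recover uniqueness for $\vnat$ by requiring more of the form. We show that \emph{$\vnat$ has a continuum of pairwise nonisomorphic, positive definite, Monster-invariant forms which are integral lattices, contain the Virasoro element and are maximal with these properties} (\ref{moon}). Carnahan's form is an endpoint of this family.

As for the existence of a first form, we remove the CFT type hypothesis from the existence theorem of \cite{BFMN} and obtain a $G$-invariant form (\ref{exist}). Here ``strongly finitely generated'' cannot be weakened to ``finitely generated''. \emph{There is a simple VOA over $\QQ$ with $\dim V_0=1$ and $V_1=0$, generated by three vectors of weight 2, which has no integral form} (\ref{none}).

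\section{Preliminaries}

VOAs are over $\CC$, in the sense of \cite{FLM,FHL}. The vacuum is $\vac$, the Virasoro element is $\omega$, and $Y(v,z)=\sum v_nz^{-n-1}$. We call the $v_n$ the modes of $v$ and write $L(n)=\omega_{n+1}$. Throughout, $w\ge0$ is an integer such that $V_n=0$ for $n<-w$.

\begin{de}\label{forms}
A \emph{subring} of $V$ is an additive subgroup which contains $\vac$ and is closed under all products $u_nv$. A \emph{rational form} is a subring $V_\QQ$ which is a $\QQ$-subspace, contains $\omega$ and satisfies $\CC\otimes V_\QQ=V$. An \emph{integral form} is a graded subring $R=\bigoplus R_n$ which contains a positive integer multiple of $\omega$, and such that each $R_n$ is the $\ZZ$-span of a basis of $V_n$.

Two integral forms are \emph{isomorphic} if an element of $\Aut(V)$ carries one onto the other. A \emph{maximal $G$-invariant form} is a maximal element of the set of $G$-invariant integral forms. If $V$ has a symmetric invariant bilinear form, $R$ is \emph{lattice-integral} if $(R,R)\subseteq\ZZ$, and \emph{self-dual} if each $R_n$ equals its dual lattice.
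\end{de}

If $R$ is an integral form, then $\QQ R$ is a rational form, and it contains every integral form which contains $R$. Also $R\cap\CC\vac=\ZZ\vac$, because $\vac_{-1}\vac=\vac$.

\begin{nota}
For additive subgroups $A,B$ of $V$, let $AB$ be the $\ZZ$-span of all $a_nb$ with $a\in A$, $b\in B$, $n\in\ZZ$.
\end{nota}

The next lemma is a version over $\ZZ$ of standard facts; compare \cite[Section 4.5]{LL}.

\begin{lem}\label{products}
For additive subgroups $A,B,C$ we have $(AB)C=A(BC)=B(AC)$.
\end{lem}

\pf For any abelian group $H$, multiplication by $x\pm z$ is bijective on $H((x))((z))$ and on $H((z))((x))$. The substitution $x\mapsto x+z$ is bijective on $H((x))((z))$. Let $a\in A$, $b\in B$, $c\in C$. For large $N$,
\begin{align*}
(x-z)^NY(a,x)Y(b,z)c&=(x-z)^NY(b,z)Y(a,x)c,\\
(x+z)^NY(a,x+z)Y(b,z)c&=(x+z)^NY(Y(a,x)b,z)c.
\end{align*}
The series on the left lie in $V((x))((z))$ and those on the right in $V((z))((x))$. Reduce the coefficients modulo any subgroup of $V$. Then one of $Y(a,x)Y(b,z)c$, $Y(b,z)Y(a,x)c$, $Y(Y(a,x)b,z)c$ vanishes if and only if all three do. \eop

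So we may omit brackets from a product of subgroups and permute all factors except the last. We do this without comment, and we put $A^0C=C$. The subring generated by $A$ is $\sum_{k\ge0}A^k(\ZZ\vac)$. If $Q\subseteq T$ are subrings, then $QT=T$.

\begin{de}
A graded subgroup of $V$ is \emph{stable} if it is preserved by $L(1)^k/k!$ for all $k\ge0$.
\end{de}

This condition is used to control inner products in \cite[Section 6]{DG1} and \cite{DG2}.

\begin{lem}\label{stable}
(i) A product of stable subgroups is stable.

(ii) The largest stable subgroup of an integral form $R$ is an integral form.

(iii) If $R$ is a stable subgroup, $T$ is a graded subring containing $R$, and $(\,,)$ is an invariant bilinear form, then $(R,T)\subseteq(\vac,T_0)$.
\end{lem}

\pf Part (i) follows by expanding the formula \cite[Section 5.2]{FHL}
$$e^{xL(1)}Y(u,z)v=Y\Big(e^{x(1-xz)L(1)}(1-xz)^{-2L(0)}u,\frac z{1-xz}\Big)e^{xL(1)}v$$
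in powers of $x$. By (i), the group in (ii) is a subring. It contains a multiple of each element of $R$, since $L(1)$ is locally nilpotent. For (iii), take $u\in R_d$ and $v\in T_d$. Invariance gives
$(u,v)=(-1)^d\sum_k\big(\vac,(L(1)^ku/k!)_{2d-k-1}v\big)$. \eop

\begin{nota}\label{lambda}
For $v\in V_d$ put $o(v):=v_{d-1}$, and let $\lambda(v)$ be the trace of $o(v)$ on $V_0$. Extend $\lambda$ linearly to $V$.
\end{nota}

The following is the classical trace argument for orders. For CFT type with $L(1)V_1=0$, maximal forms are obtained in \cite{BFMN} by a similar pairing.

\begin{lem}\label{trace}
Let $V$ be simple.

(i) A graded subring $S$ whose $\QQ$-span is a rational form is an integral form if and only if $\lambda(S)\subseteq\ZZ$.

(ii) Every $G$-invariant integral form lies in a maximal one. The same holds within the set of $G$-invariant lattice-integral forms.
\end{lem}

\pf (i) If $S$ is an integral form, then $o(v)$ preserves the lattice $S_0$ for homogeneous $v\in S$, so its trace is an integer. Conversely, suppose that $\lambda(S)\subseteq\ZZ$. If $0\ne v\in V_n$, the vectors $u_kv$ with $u\in V$ span a nonzero submodule, by (\ref{products}). So they span $V$. As $\lambda(\vac)\ne0$, the functionals $v\mapsto\lambda(u_kv)$, for $u\in S$ and $k\in\ZZ$, span the dual space of $V_n$. A basis chosen from them embeds $S_n$ in $\ZZ^{\dim V_n}$.

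(ii) By (i), the union of a chain of integral forms is an integral form. Apply Zorn's lemma. \eop

\section{Integral forms of strongly finitely generated VOAs}

A set $X$ of homogeneous vectors \emph{strongly generates} $V$ if $V$ is spanned by the vectors $u^1_{m_1}\cdots u^k_{m_k}\vac$ with $u^i\in X$ and $m_i<0$. For CFT type, an integral form is obtained in \cite{BFMN} by rescaling strong generators. We use the same idea. The extra work is caused by generators of weight at most 0.

We need two facts from \cite{Li2}. Let $\mathcal E_q$ be the span of all $u^1_{-1-k_1}\cdots u^r_{-1-k_r}v$ with $u^i,v\in V$, $k_i\ge0$ and $\sum k_i\ge q$. Then $u_m\mathcal E_q\subseteq\mathcal E_{q-m-1}$ for all $u\in V$ and $m\in\ZZ$. Also, for each $n$, $\mathcal E_q\cap V_n=0$ when $q$ is large.

\begin{thm}\label{exist}
Suppose that $V$ is strongly generated by a finite set and that the finite group $G\le\Aut(V)$ preserves a rational form $V_\QQ$. Then $V_\QQ$ is spanned by a $G$-invariant integral form. If $V$ has a symmetric invariant bilinear form which is rational on $V_\QQ$, with $(\vac,\vac)\in\ZZ$, the integral form may be taken to be lattice-integral.
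\end{thm}

\pf Choose a finite strongly generating set $X\subseteq V_\QQ$; a homogeneous basis of $\bigoplus_{n\le d}(V_\QQ)_n$ will do for large $d$. A \emph{word} is an expression $u^1_{m_1}\cdots u^k_{m_k}\vac$ with $u^i\in X$ and $m_i\in\ZZ$. Its \emph{height} is $h=\sum\wt u^i$. If its weight is $n$, then $n-h=\sum(-m_i-1)$ and the word lies in $\mathcal E_{n-h}$. So the heights of the nonzero words of weight $n$ are bounded below.

We rescale $X$ twice. First fix a lattice $\Lambda$ spanning $\bigoplus_{n\le0}(V_\QQ)_n$, and rescale each $u\in X$ of weight 0 so that $u_{-1}\Lambda\subseteq\Lambda$. Next, write each of the finitely many nonzero products $u_iv$, with $u,v\in X$ and $i\ge0$, as a rational combination of words of the same weight with all $m_j<0$. The height $h$ of such a word is at most its weight, so $h<\wt u+\wt v$. If we replace every $x\in X$ by $N^{\wt x}x$, the coefficient of this word is multiplied by $N^{\wt u+\wt v-h}$. We choose $N$ so that all the coefficients become integers. This does not change the generators of weight 0.

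Let $R$ be the $\ZZ$-span of the words. It is a graded subring which spans $V_\QQ$. By the commutator and iterate formulas, exchanging two adjacent modes changes a word by an integer combination of words of the same weight and smaller height. By induction on the height, $R_n$ is therefore spanned by words $ABC\vac$ of the following shape: $C$ is a product of modes $u_{-1}$ with $\wt u<0$, $B$ is a product of modes $u_{-1}$ with $\wt u=0$, and $A$ is a product of the remaining modes $u_m$ with $m<0$.

Consider nonzero words of this shape and of weight $n$. There are at most $w$ factors in $C$. So all the vectors $BC\vac$ lie in one rational multiple of $\Lambda$. The sum $\sum(-m_i-1)$ is bounded, so there are finitely many possibilities for the factors of $A$ with $m\le-2$. The other factors of $A$ raise weights, so their number is bounded too. Hence $R_n$ is finitely generated and $R$ is an integral form.

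As in \cite{DG1}, $\bigcap_{g\in G}gR$ is a $G$-invariant integral form. So is its largest stable subgroup $S$. Given a bilinear form as in the statement, choose an integer $m>0$ with $m(\vac,S_0)\subseteq\ZZ$. As in \cite{DG2}, pass to $\ZZ\vac+mS$. This is a stable $G$-invariant integral form, and it is lattice-integral by (\ref{stable})(iii). \eop

\section{About a derivative of the Virasoro element}

Modulo a prime $p$, the only nonzero modes of $L(-1)^{p-1}\omega$ are multiples of the $L(n)$ with $n\equiv-1\pmod p$. These correspond to the vector fields $z^{kp}\,d/dz$, which in characteristic $p$ commute and have $p$-th power zero. We show that $L(-1)^{p-1}\omega$ behaves as if it were divisible by $p^{1/p}$. The Lie ring used in the proof is modelled on the usual grading of the modular Witt algebra by the degrees $-1,0,\dots,p-2$.

\begin{nota}\label{setup}
Let $R$ be an integral form of a VOA $V$. Let $p$ be a prime, and let $s$ be a positive integer prime to $p$ with $s\omega\in R$. Put
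$$X:=\ZZ s\omega,\qquad y:=sL(-1)^{p-1}\omega,\qquad W:=\ZZ y+pX.$$
These lie in $R$ and are fixed elementwise by $\Aut(V)$. Let $Q$ be the subring generated by
$$D:=\bigoplus_{d\ge-w}p^{d+w+1}R_d.$$
Then $Q\subseteq R$ is an integral form and $Q[1/p]=R[1/p]$. Every automorphism which preserves $R$ preserves $Q$.
\end{nota}

\begin{prop}\label{key}
For $a,b\ge0$ and $n\ge-w$, the weight $n$ part of $X^aW^bQ$ is contained in $p^jR$, where
$$j=\Big\lceil\frac{b-(p-2)a-n-w}p\Big\rceil .$$
\end{prop}

\pf Let $\pi=p^{1/p}$ and $\OO=\ZZ_{(p)}[\pi]$, a discrete valuation ring. All $L(m)$ preserve the $\OO$-span $\OO R$ of $R$. Since $L(2)\omega=\frac c2\vac$, where $c$ is the central charge, we have $c/2\in\OO$.

For $i\in\ZZ$, let $[i]\in\{0,\dots,p-1\}$ be its residue modulo $p$. Put $A=\OO[z,z^{-1}]$ and let $B\subseteq A$ be the $\OO$-span of the $\pi^{[i]}z^i$. Then $B$ is a ring, and
\begin{equation}\label{B}
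\pi^{p-1}A\subseteq B,\qquad \frac d{dz}B\subseteq\pi B,\qquad \Big(\frac d{dz}\Big)^{p-1}A\subseteq B .
\end{equation}
For the second inclusion, note that either $[i]=[i-1]+1$, or else $i\in\pi^p\OO$. For the third, note that $i(i-1)\cdots(i-p+2)$ is divisible by $p$ unless $[i-p+1]=0$.

For $v\in V$ and a Laurent polynomial $g=\sum g_iz^i$, write $v(g)=\sum g_iv_i$. Then $(L(-1)v)(g)=-v(g')$. Write $f^{(i)}=\frac1{i!}(d/dz)^if$. For $v\in V_d$ the commutator formula reads
\begin{equation}\label{comm}
[\omega(f),v(g)]=v\big((d-1)f'g-fg'\big)+\sum_{i\ge2}\big(L(i-1)v\big)\big(f^{(i)}g\big).
\end{equation}
Define two $\OO$-modules of operators on $V$:
$$\LL:=\omega(\pi^{-1}B)+\OO\,{\rm id},\qquad
\NN:={\rm span}_\OO\{v(g)\mid d\ge -w,\ v\in p^{d+w}R_d,\ g\in B\}.$$
The operators in $\NN$ preserve $\OO R$.

\smallskip
{\it Step 1: $[\LL,\LL]\subseteq\LL$.} By (\ref{comm}),
$$[\omega(f),\omega(g)]=\omega(f'g-fg')+\tfrac c2\,{\rm Res}_z\,f^{(3)}g .$$
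Take $f=\pi^{[i]-1}z^i$ and $g=\pi^{[k]-1}z^k$. By (\ref{B}), $f',g'\in B$, so $f'g-fg'\in\pi^{-1}B$. The residue is zero unless $i+k=2$, when it is $\binom i3\pi^{[i]+[k]-2}$. Then $[i]+[k]\equiv2\pmod p$, so the exponent is nonnegative unless $p=2$ and $i$ is even. In that case $\binom i3$ is even and $\pi^{-2}=\frac12$. So the residue always lies in $\OO$.

\smallskip
{\it Step 2: $[\LL,\NN]\subseteq\NN$.} In (\ref{comm}) take $f\in\pi^{-1}B$, $g\in B$ and $v\in p^{d+w}R_d$. By (\ref{B}), $f'g$ and $fg'$ lie in $B$. For $i\ge2$ we have $f^{(i)}g\in\pi^{-1}A\subseteq p^{-1}B$. The vector $L(i-1)v$ has weight $d'<d$, so it lies in $p\cdot p^{d'+w}\OO R_{d'}$. Thus every term is in $\NN$.

\smallskip
{\it Step 3.} Let $M$ be the $\OO$-span of the vectors
\begin{equation}\label{span}
\ell_1\cdots\ell_r\,\nu_1\cdots\nu_k\vac,
\end{equation}
where each $\ell_h$ is one of the operators $\pi^{[i]-1}\omega_i$ with $i<0$, and the $\nu_h$ are homogeneous operators in $\NN$. We claim that $\LL$ and $\NN$ preserve $M$, and we use induction on $r$.

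Let $r=0$. The claim is clear for $\NN$ and for $\pi^{[i]-1}\omega_i$ with $i<0$. If $i\ge0$, then $\omega_i\vac=0$, and we move $\pi^{[i]-1}\omega_i$ to the right using Step 2. Now let $r>0$, and write the vector as $\ell_1u$. For $\xi\in\LL\cup\NN$ we have $\xi\ell_1u=\ell_1\xi u+[\xi,\ell_1]u$. This lies in $M$ by induction and Steps 1 and 2. The claim is proved.

Each $\ell_h$ raises weights, so a nonzero vector (\ref{span}) of weight $n$ has $r\le n+w$. Also $\pi\ell_h$ preserves $\OO R$. Hence $M\cap V_n\subseteq\pi^{-n-w}\OO R$.

\smallskip
{\it Step 4.} We have $y(g)=\pm s\,\omega\big((d/dz)^{p-1}g\big)$. So (\ref{B}) shows that all modes of the elements of $\pi^{-1}W$ and of $\pi^{p-2}X$ lie in $\LL$, and that all modes of the elements of $D$ lie in $\NN$. By Step 3,
$$\pi^{(p-2)a-b}X^aW^bQ\subseteq M.$$
A vector of weight $n$ in $X^aW^bQ$ has integer coordinates in a basis of $R_n$. We have shown that these coordinates lie in $\pi^{b-(p-2)a-n-w}\OO$. So they lie in $p^j\ZZ$. \eop

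\section{From one integral form to a continuum}

By (\ref{key}), we may divide $y$ by a small power of $p$, provided that we multiply $\omega$ by the $(p-2)$-th power of the same amount. For odd $p$ this exponent $p-2$ is optimal, and that is why different choices are incompatible.

\begin{thm}\label{family}
Let $V$ be any VOA with $\omega\ne0$. Use the notation (\ref{setup}), with $p$ odd. For real $t$ with $0\le t\le1/p$, put
$$S^t:=\sum_{a,b\ge0}p^{\lceil((p-2)a-b)t\rceil}X^aW^bQ .$$

(i) $S^t$ is an integral form and $S^t[1/p]=R[1/p]$. Every automorphism of $V$ which preserves $R$ preserves $S^t$.

(ii) If $t\ne t'$ and $g\in\Aut(V)$, then no integral form of $V$ contains both $S^t$ and $gS^{t'}$.
\end{thm}

\pf (i) We have $(X^aW^bQ)(X^{a'}W^{b'}Q)=X^{a+a'}W^{b+b'}Q$, and the ceiling function is subadditive. So $S^t$ is a graded subring, and $Q\subseteq S^t\subseteq R[1/p]$. Put $e=(p-2)a-b$. A summand with $e\ge0$ lies in $R$. If $e<0$, then $et\ge e/p$, so by (\ref{key}) the weight $n$ part of the summand lies in $p^{-n-w}R$. Hence $S^t_n$ is finitely generated. The invariance is clear.

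(ii) Suppose that an integral form $T$ contains both. Replacing $T$ by $g^{-1}T$ and exchanging $t$ and $t'$ if necessary, we may assume that $t<t'$. Now $T$ contains $p^{\lceil(p-2)at\rceil}X^aQ$ and $p^{-\lfloor bt'\rfloor}W^b(gQ)$. Multiplying on the right by $T$ gives
\begin{equation}\label{rates}
X^aT\subseteq p^{-\lceil(p-2)at\rceil}T,\qquad W^bT\subseteq p^{\lfloor bt'\rfloor}T\qquad(a,b\ge0).
\end{equation}
We have $y_{p-1}=\kappa L(-1)$, where $\kappa=s\,(p-1)!$. Consider the operator
$$\Theta:=(s\omega)_{p-1}\,(y_{p-1})^{p-2}=s\kappa^{p-2}L(p-2)L(-1)^{p-2}.$$
By (\ref{rates}),
$$\Theta^kT\subseteq X^kW^{(p-2)k}T\subseteq p^{\lfloor(p-2)kt'\rfloor-\lceil(p-2)kt\rceil}T,$$
and this lies in $pT$ for large $k$. On the other hand $L(-1)^{p-2}\omega=(p-2)!\,L(-p)\vac$ and $L(p-2)L(-p)\vac=(2p-2)\omega$. So $\Theta$ acts on the infinite cyclic group $T\cap\QQ\omega$ as an integer prime to $p$. This is a contradiction. \eop

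\begin{thm}\label{main}
Let $V\ne\CC\vac$ be a simple VOA and let $G\le\Aut(V)$ be finite. If $V$ has a $G$-invariant integral form, then it has exactly $2^{\aleph_0}$ isomorphism classes of maximal $G$-invariant integral forms. In particular, this holds if $V$ is strongly finitely generated and $G$ preserves a rational form.
\end{thm}

\pf If $\omega=0$, then $V=V_0$ is a simple finite dimensional commutative associative algebra, so $V=\CC\vac$. Thus $\omega\ne0$. Let $R$ be a $G$-invariant integral form. Choose $s>0$ with $s\omega\in R$ and an odd prime $p\nmid s$. By (\ref{trace})(ii), each $S^t$ lies in a maximal $G$-invariant form. By (\ref{family})(ii), different values of $t$ give nonisomorphic maximal forms. There are at most $2^{\aleph_0}$ integral forms altogether, since they are countable subsets of $V$. The last statement follows from (\ref{exist}). \eop

\subsection{Forms which are integral lattices}

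For $t>0$, the forms $S^t$ are not lattice-integral; see (\ref{denom}). The prime 2 behaves better. There $p-2=0$, so $\omega$ need not be rescaled, and $W$ is stable. The division of $y$ is now paid for by other vectors. We do not compute the optimal exponent, but find it by convexity.

\begin{thm}\label{two}
Let $V\ne\CC\vac$ be a VOA with $V_0=\CC\vac$ and a nondegenerate symmetric invariant bilinear form such that $(\vac,\vac)=1$. Let $R$ be a self-dual integral form which contains $\omega$ and is invariant under a finite group $G\le\Aut(V)$. Then there are integral forms $T^t$, for $0\le t\le\frac12$, such that

(i) $T^0=R$, and for all $t$ we have $\omega\in T^t$ and $T^t[\frac12]=R[\frac12]$;

(ii) $T^t$ is $G$-invariant and lattice-integral, and is maximal with these two properties;

(iii) if $t\ne t'$ and $g\in\Aut(V)$, then no integral form contains both $T^t$ and $gT^{t'}$.
\end{thm}

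\pf By nondegeneracy and invariance, every nonzero ideal meets $V_0$. So $V$ is simple, and $\omega\ne0$. Use (\ref{setup}) with $p=2$ and $s=1$. Thus $y=L(-3)\vac$ and $y_n=-nL(n-2)$. Let $P=\sum_aX^aQ\subseteq R$ be the subring generated by $\omega$ and $Q$, and put $E=\bigoplus_{n\le3}R_n$. For real $\sigma,\tau\ge0$, define
$$S(\sigma,\tau):=\sum_{a,b\ge0}2^{\lceil a\sigma-b\tau\rceil}E^aW^bP .$$
This is a $G$-invariant graded subring which lies between $P$ and $R[\frac12]$.

The operators $L(-1)^k/k!$ preserve $R$. Their adjoints are the $L(1)^k/k!$ and $R$ is self-dual, so $R$ is stable. Hence $D$ and $E$ are stable. So are $X$ and $W$, because $L(1)\omega=0$ and $L(1)y=4\omega$. By (\ref{stable}), $S(\sigma,\tau)$ is stable, and it is lattice-integral whenever it is an integral form.

Let $\nu(a,b)\in[0,\infty]$ be the least 2-adic valuation of an element of $\lambda(E^aW^bP)\subseteq\ZZ$, with $\lambda$ as in (\ref{lambda}). Put
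$$\Sigma:=\{(\sigma,\tau)\in[0,\infty)^2\mid \nu(a,b)+a\sigma-b\tau\ge0\text{ for all }a,b\ge0\}.$$
This set is closed and convex, and it contains $(0,0)$. By (\ref{trace})(i), $S(\sigma,\tau)$ is an integral form for every $(\sigma,\tau)\in\Sigma$.

\smallskip
{\it Claim 1. If $T\supseteq P$ is an integral form such that $E^aT\subseteq2^{-\lceil a\sigma\rceil}T$ and $W^bT\subseteq2^{\lfloor b\tau\rfloor}T$ for all $a,b$, then $(\sigma,\tau)\in\Sigma$.}

Let $v\in E^aW^bP$ be homogeneous. For $k\ge1$,
$$\lambda(v)^k\vac=o(v)^k\vac\in E^{ka}W^{kb}T\subseteq2^{\lfloor kb\tau\rfloor-\lceil ka\sigma\rceil}T.$$
Since $T_0=\ZZ\vac$, letting $k\to\infty$ shows that $\lambda(v)$ has valuation at least $b\tau-a\sigma$.

\smallskip
{\it Claim 2. $(m,\frac12)\in\Sigma$ for some $m$.}

By (\ref{key}), the subring $T=\sum_b2^{-\lfloor b/2\rfloor}W^bP$ satisfies $T_n\subseteq2^{-n-w}R$. So it is an integral form. Choose an integer $m\ge0$ with $2^mE\subseteq P$, and apply Claim 1.

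\smallskip
{\it Claim 3. If $(\sigma,\tau)\in\Sigma$, then $\sigma\ge\tau$.}

If $y\in2R$, then $\frac14[y_3,y_1]=\frac32L(0)$ preserves $R$. This is impossible, as $0\ne y\in R_3$. So $y\notin2R$, and by self-duality there is $x\in R_3$ with $(y,x)$ odd. Since $(y,x)=(\vac,L(3)x)$, the group $EWP$ contains $y_5x_{-1}\vac=-5(y,x)\vac$. Thus $\nu(1,1)=0$, which proves the claim.

\smallskip
For $0\le t\le\frac12$, let $f(t)$ be the least $\sigma$ with $(\sigma,t)\in\Sigma$. It exists by Claim 2, because $\Sigma$ is convex and closed. The function $f$ is convex, $f(0)=0$, and $f(t)\ge t$ by Claim 3. So for $t<t'$ we have
\begin{equation}\label{incr}
f(t)\le(t/t')f(t')<f(t').
\end{equation}
By (\ref{trace})(ii), we may choose a form $T^t\supseteq S(f(t),t)$ which satisfies (ii). For $t=0$ we choose $R$, which is maximal because it is self-dual. The lattice-integral form $T^t$ satisfies $T^t[\frac12]\supseteq R[\frac12]$, and self-duality of $R$ forces equality. This gives (i).

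For (iii) we may assume that $t<t'$. Suppose that an integral form $T$ contains $T^t$ and $gT^{t'}$. As in (\ref{rates}), we obtain $E^aT\subseteq2^{-\lceil af(t)\rceil}T$ and $W^bT\subseteq2^{\lfloor bt'\rfloor}T$. By Claim 1, $(f(t),t')\in\Sigma$. This contradicts (\ref{incr}). \eop

\subsection{Applications}

We use the main theorem of \cite{C}: $\vnat$ has an integral form $\vnat_\ZZ$ which contains $\omega$, is invariant under $\Aut(\vnat)\cong\MM$, and is self-dual and positive definite for the invariant bilinear form with $(\vac,\vac)=1$.

\begin{thm}\label{moon}
(i) The Moonshine VOA has a family of integral forms $T^t$, $0\le t\le\frac12$, with $T^0=\vnat_\ZZ$, such that each $T^t$ is $\MM$-invariant, positive definite and lattice-integral, contains $\omega$, and is maximal with these properties. All the lattices $T^t_n$ have determinant a power of 2. No two members of the family are isomorphic, and no two lie in a common integral form.

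(ii) For every prime $p$, there are $2^{\aleph_0}$ pairwise nonisomorphic maximal $\MM$-invariant integral forms $T$ with $T[1/p]=\vnat_\ZZ[1/p]$.
\end{thm}

\pf Part (i) is (\ref{two}) for $R=\vnat_\ZZ$. For (ii), enlarge the forms of (\ref{family}) if $p$ is odd, or those of (i) if $p=2$, to maximal $\MM$-invariant forms $T$. These are pairwise nonisomorphic, and $R\subseteq T[1/p]$. Since $R$ is stable, (\ref{stable})(iii) gives $(R,T)\subseteq\ZZ[1/p]$. So $T\subseteq R[1/p]$ by self-duality. \eop

\begin{rem}
For a concrete example, $T=T^{1/2}$ satisfies $W^2T\subseteq2T$. So it contains $\frac12L(-m)L(-n)\vac$ for all odd $m,n$.
\end{rem}

\begin{coro}
Let $L\ne0$ be a positive definite even lattice, and let $G$ be a finite subgroup of $\Aut(V_L)$ which preserves a rational form. Then $V_L$ has $2^{\aleph_0}$ isomorphism classes of maximal $G$-invariant integral forms. If $L$ is unimodular and $G$ preserves the standard form $(V_L)_\ZZ$, then the conclusions of (\ref{two}) hold with $R=(V_L)_\ZZ$.
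\end{coro}

\pf The VOA $V_L$ is simple and strongly finitely generated, so (\ref{main}) applies. If $L$ is unimodular, then $(V_L)_\ZZ$ is self-dual \cite{B,DG1} and contains $\omega$ \cite[Proposition 5.8]{M}. \eop

\section{A finitely generated VOA without integral forms}

We prescribe the correlation functions of two vectors as sums over graphs, with one free parameter for each square torus. Large tori cannot be split into two large pieces by removing a few edges, and this will keep the weight spaces finite dimensional. Vertex algebras with prescribed correlation functions were constructed by Roitman \cite{R} for another purpose.

\begin{nota}\label{graphs}
Each vertex of a graph has a sign, and each edge $e$ joins a positive vertex $e^+$ to a negative vertex $e^-$. Isomorphisms preserve signs. For even $k\ge4$, let $\Gamma_k$ be the graph on $(\ZZ/k)^2$ in which $(i,j)$ has sign $(-1)^{i+j}$ and is adjacent to $(i\pm1,j)$ and $(i,j\pm1)$. For a graph $\Gamma$ on $\{1,\dots,m\}$, put
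$$\rho_\Gamma:=\prod_e(z_{e^+}-z_{e^-})^{-1},$$
expanded in the region $|z_1|>\dots>|z_m|$. Its coefficients are integers.

Fix signs on $\{1,\dots,k^2\}$, half of them positive, and sum $\rho_\Gamma$ over all graphs $\Gamma\cong\Gamma_k$ on this set. The sum is a nonzero rational function, since every term equals 1 when $z_i=1$ at the positive vertices and $z_i=0$ at the negative ones. Choose a nonzero coefficient $\kappa_k$ of its expansion, and choose distinct primes $p_k\nmid\kappa_k$.

Define a function $\chi$ on finite graphs as follows. It is multiplicative over connected components, $\chi(\Gamma_k)=1/p_k$, and $\chi$ vanishes on all other connected graphs, including those with multiple edges.
\end{nota}

Fix $c\in\QQ$. We work over $\QQ$ until (\ref{none}). Let $\Delta$ be the disjoint union of countably infinitely many copies of each $\Gamma_k$. Consider the Lie algebra spanned by a central element 1, by $L(m)$ for $m\in\ZZ$, and by $\beta^e_r,\gamma^e_r$ for $r\in\ZZ+\frac12$ and $e$ an edge of $\Delta$. The $L(m)$ satisfy the Virasoro relations with central charge $c$, the $\beta$'s commute with each other, as do the $\gamma$'s, and
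$$[\beta^e_r,\gamma^{e'}_{r'}]=\delta_{e,e'}\delta_{r+r',0},\qquad
[L(m),\xi_r]=-\big(\tfrac m2+r\big)\xi_{m+r}\quad(\xi=\beta^e,\gamma^e).$$
Let $H$ be its vacuum module, induced from a vector $\vac$ which is killed by the $L(m)$ with $m\ge-1$ and the $\xi_r$ with $r>0$. By the existence theorem for local fields \cite{LL}, $H$ is a vertex algebra. It has Virasoro element $\omega=L(-2)\vac$, its weights lie in $\frac12\ZZ_{\ge0}$, and $H_0=\QQ\vac$. Also $L(1)H_1=0$, because $[L(1),\xi_{-1/2}]=0$.

For a vertex $x$ of $\Delta$, let $\phi_x$ be $\prod_{e\ni x}\beta^e_{-1/2}\vac$ if $x$ is positive and $\prod_{e\ni x}\gamma^e_{-1/2}\vac$ if $x$ is negative. It is a primary vector of weight 2.

For each finite set $S$ of vertices of $\Delta$, take a symbol $\varepsilon^S$. Let $\varepsilon^S\varepsilon^{S'}$ be $\varepsilon^{S\cup S'}$ if $S,S'$ are disjoint, and 0 otherwise. Let $\hat H_n$ be the space of all formal sums $\sum_S\varepsilon^Sh_S$, possibly infinite, with $h_S\in H_n$. Then $\hat H=\bigoplus_{n\in\ZZ_{\ge0}}\hat H_n$ is a vertex algebra, since each coefficient of a product is a finite sum. Put
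$$\phi^\pm:=\sum_{x\text{ of sign }\pm}\varepsilon^{\{x\}}\phi_x\in\hat H_2,\qquad
\theta_k:=|\Aut(\Gamma_k)|\sum_C\varepsilon^C,$$
where $C$ runs over the components of $\Delta$ isomorphic to $\Gamma_k$. Distinct monomials in the $\theta_k$ are nonzero and have disjoint supports. So the $\theta_k$ are algebraically independent.

Let $K$ be the subalgebra of $\hat H$ generated by $\phi^+,\phi^-$, and let $U$ be the one generated by $\phi^+,\phi^-,\omega$. We have
\begin{equation}\label{prim}
[L(m),\phi^\pm_j]=(m+1-j)\phi^\pm_{m+j}.
\end{equation}
So $L(m)K\subseteq K$ for $m\ge-1$, and $U$ is spanned by the $L(-m_1)\cdots L(-m_r)u$ with $u\in K$ and $m_i\ge2$. In particular $U_0=K_0$ and $U_1=K_1$.

\begin{lem}\label{wick}
We have $U_0\subseteq\QQ[\theta_4,\theta_6,\dots]\vac$. Let $\mu:U\to\QQ$ be the linear map which vanishes in positive weights and is given on $U_0$ by substituting $1/p_k$ for $\theta_k$. Then for any signs $s_1,\dots,s_m$,
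\begin{equation}\label{corr}
\mu\big(Y(\phi^{s_1},z_1)\cdots Y(\phi^{s_m},z_m)\vac\big)=\sum_\Gamma\chi(\Gamma)\rho_\Gamma ,
\end{equation}
where $\Gamma$ runs over the simple graphs on $\{1,\dots,m\}$ in which $i$ has sign $s_i$.
\end{lem}

\pf Expand the product of vertex operators as a sum over sequences $x_1,\dots,x_m$ of distinct vertices of $\Delta$ with the given signs. By Wick's formula, a term has zero component in weight 0 unless every edge at one of the $x_i$ has both ends among the $x_i$. This means that $S=\{x_1,\dots,x_m\}$ is a union of components. The weight 0 component is then $\varepsilon^S\rho_\Gamma\vac$, where $\Gamma$ is the graph induced on the indices. For fixed $\Gamma$, the sum of the $\varepsilon^S$ is a product with one factor $\theta_k$ for each component of $\Gamma$ isomorphic to $\Gamma_k$. Both statements follow. \eop

\begin{lem}\label{rank}
Let $K_n^\perp$ be the set of $u\in K_n$ such that $\mu(\Pi u)=0$ for every product $\Pi$ of modes of $\phi^+$ and $\phi^-$, including the empty product. Then $K_n/K_n^\perp$ is finite dimensional, and $K_1^\perp=K_1$.
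\end{lem}

\pf Let $u$ run over the products of modes of $\phi^\pm$, applied to $\vac$, which have weight $n$. We must show that the matrix $(\mu(\Pi u))_{u,\Pi}$ has finite rank. Let $I$ index the $a$ factors of $u$ and let $I'$ index the factors of $\Pi$. Then $\mu(\Pi u)$ is the coefficient in (\ref{corr}) of a monomial whose degree in the variables $z_i$, $i\in I$, is $n-2a$.

Suppose that $\chi(\Gamma)\ne0$ and that $\Gamma$ has $r$ edges between $I$ and $I'$. As $\Gamma$ is 4-regular, it has $2a-r/2$ edges inside $I$, and each of these contributes degree $-1$. An edge from $i\in I$ to $i'\in I'$ contributes the factor $\pm\sum_{h\ge0}z_i^hz_{i'}^{-h-1}$, with a sign determined by the sign of $i$. So the relevant terms have exponents $h_1,\dots,h_r\ge0$ with
\begin{equation}\label{cut}
n=r/2+h_1+\dots+h_r .
\end{equation}
There are finitely many such tuples $h=(h_1,\dots,h_r)$.

We now use the fragments defined in (\ref{frag}). Numbering the $r$ crossing edges exhibits $\Gamma$ in $r!$ ways as $F\circ F'$, where $F$ and $F'$ are $r$-fragments on $I$ and $I'$. For a given $h$, the corresponding term of $\rho_\Gamma$ is a series in the $I$-variables determined by $F$, times a series in the $I'$-variables determined by $F'$. Therefore
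$$\mu(\Pi u)=\sum_{r,h}\frac1{r!}\sum_{F,F'}\alpha_h(u,F)\,\chi(F\circ F')\,\alpha'_h(\Pi,F'),$$
where the inner sum is finite and the numbers $\alpha_h,\alpha'_h$ depend only on the indicated arguments. By (\ref{conn}), each of the finitely many outer summands is a matrix of finite rank.

If $n=1$, then (\ref{cut}) forces $r\in\{1,2\}$. By (\ref{iso})(i), no graph contributes. \eop

\begin{thm}\label{none}
For every $c\in\QQ$ there is a simple VOA $V$ of central charge $c$ with the following properties.

(i) $V=\CC\vac\oplus\bigoplus_{n\ge2}V_n$, and $V$ has a nondegenerate symmetric invariant bilinear form.

(ii) $V$ has a rational form which is generated by three vectors of weight 2.

(iii) $V$ has no integral form.
\end{thm}

\pf Let $J$ be the set of $u\in U$ such that $\mu(v_ju)=0$ for all $v\in U$ and $j\in\ZZ$. By (\ref{products}), whose proof applies to any vertex algebra, $J$ is a submodule of $U$. As $\omega\in U$, it is a graded ideal. Put $V=\CC\otimes(U/J)$. The elements of $U_0$ act on $\hat H$ by multiplication by polynomials in the $\theta_k$, and $\mu$ is multiplicative on $U_0$. So $J_0=U_0\cap\ker\mu$ and $V_0=\CC\vac$.

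By (\ref{prim}), a product of modes of $\omega,\phi^+,\phi^-$ is a linear combination of products in which the $L(m)$ with $m<0$ stand on the left and those with $m\ge0$ stand on the right. Also $\mu\circ L(m)=0$ for $m<0$. Hence $u\in K_n$ lies in $J$ provided that
$$L(m_1)\cdots L(m_r)u\in K^\perp_{n-m_1-\dots-m_r}$$
whenever $r\ge0$, $m_i\ge1$ and $\sum m_i\le n$. By (\ref{rank}), these finitely many conditions define a subspace of finite codimension in $K_n$. The spanning set of $U$ given after (\ref{prim}) now shows that every $V_n$ is finite dimensional. So $V$ is a VOA and (ii) holds. Since $K_1^\perp=K_1$ and $L(1)K_1=0$, we also get $V_1=0$.

A proper ideal of $V$ is graded and meets $V_0$ trivially. So its elements satisfy the linear equations which define $J$. These equations have rational coefficients and no nonzero solution in $U/J$, hence none in $V$. Thus $V$ is simple. By \cite{Li1}, a simple VOA with $V_0=\CC\vac$ and $L(1)V_1=0$ has a nondegenerate symmetric invariant bilinear form. This proves (i).

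Suppose that $R$ is an integral form of $V$; we do not assume that it spans $U/J$. The coordinates of $\phi^+$ and $\phi^-$ in a basis of $R_2$ lie in a finitely generated subring $A$ of $\CC$. Since $R_0=\ZZ\vac$, all coefficients of the series (\ref{corr}) lie in $A$. Take $m=k^2$ and the signs fixed in (\ref{graphs}). One of the coefficients lies in
$$\frac{\kappa_k}{p_k}+\ZZ[\,1/p_j\mid j<k\,].$$
Its denominator is divisible by $p_k$, so $1/p_k\in A$. This holds for every $k$. But by Noether normalization there is an integer $N>0$ such that $A[1/N]$ is finite over a polynomial ring over $\ZZ[1/N]$. So only the prime divisors of $N$ can be invertible in $A$. This contradiction proves (iii). \eop

\begin{rem}
Weight 2 is the least possible. A VOA of CFT type which is generated by $V_1$ is strongly generated by it, so (\ref{exist}) applies. Also, the proof of (iii) applies to $\vnat\otimes V$. Taking $c=0$ gives a VOA over $\QQ$ of central charge 24, with no vectors of weight 1 and a faithful action of $\MM$, which has no integral form.
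\end{rem}

\section{Final Remarks}

\subsection{About equivalence and finite generation}

By (\ref{main}), the finiteness asked about in \cite[Topic 8.2]{G} fails for isomorphism classes in every simple VOA $V\ne\CC\vac$ which has an invariant form. Allowing a bounded denominator does not help. If $T,T'$ are integral forms with $mT\subseteq T'$ for some integer $m>0$, then $TT'\subseteq\frac1mT'$ is an integral form which contains both. So the forms in (\ref{main}), and those in (\ref{moon}), are pairwise incommensurable in this sense, even after applying automorphisms.

A rational form has only countably many finitely generated subrings. So all but countably many of our maximal forms are not finitely generated. Topic 8.3 of \cite{G} asks whether the maximal invariant forms of a dihedral VOA are generated in weight 2. The answer is no for every simple dihedral VOA which has an invariant integral form.

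\subsection{About denominators of inner products}

Question OQ1 of \cite{DG2} asks whether the inner products in an integral form always have bounded denominators. They need not, even in a Monster-invariant form of $\vnat$.

\begin{prop}\label{denom}
In (\ref{family}), suppose that $V$ has a nondegenerate symmetric invariant bilinear form. If $t>0$ and $T\supseteq S^t$ is an integral form, then there is no integer $m>0$ with $m(T,T)\subseteq\ZZ$.
\end{prop}

\pf Suppose that there is such an $m$. The adjoint of $Y(y,z^{-1})$ is the field $y^*(z)=Y(e^{L(1)/z}(-z^2)^{L(0)}y,z)$, which is local with respect to $Y(y,z)$. As $\kappa L(-1)$ is a mode of $y$, its adjoint $\kappa L(1)$ is a coefficient of $y^*(z)$. The proof of $A(BC)=B(AC)$ in (\ref{products}) uses only locality. So $(\kappa^2L(1)L(-1))^bv$ is an integer combination of vectors obtained from $v$ by applying first $b$ modes of $y$ and then $b$ coefficients of $y^*(z)$. As in (\ref{rates}), $W^bT\subseteq p^{\lfloor bt\rfloor}T$. Hence, for $u,v\in T$,
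$$\big(u,(\kappa^2L(1)L(-1))^bv\big)\in p^{2\lfloor bt\rfloor}m^{-1}\ZZ .$$
Take $v$ to be a multiple of $\omega$, with $(u,v)\ne0$. The left side is then $(4\kappa^2)^b(u,v)$, and $p\nmid4\kappa^2$. This is impossible for large $b$. \eop

\subsection{Two questions which we have not settled}

We do not know whether (\ref{main}) has an analogue for lattice-integral forms when there is no self-dual form containing $\omega$. Also, the construction in (\ref{none}) does not give a positive definite form. We do not know whether every finitely generated VOA with a positive definite rational form has an integral form.

\appendix

\section{Appendix: about cuts in graphs}

We use the notation (\ref{graphs}).

\begin{lem}\label{iso}
Suppose that the vertices of $\Gamma_k$ are divided into two nonempty parts, with at most $r$ edges between them. Then (i) $r\ge4$, and (ii) one of the parts has at most $r^2$ vertices.
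\end{lem}

\pf Call a row or column \emph{mixed} if it meets both parts. A mixed row or column contains at least two crossing edges, and different ones share no edges. If no row is mixed, then all columns are, and vice versa. So at least two rows or columns are mixed, which gives (i).

Part (ii) is clear if $k\le r$. If $k>r$, there are an unmixed row and an unmixed column. Every row meets every column, so all unmixed rows and columns lie in the same part. Each vertex of the other part lies in a mixed row and in a mixed column. \eop

\begin{de}\label{frag}
An \emph{$r$-fragment} is a finite simple graph $F$ together with a map from the set of labels $\{1,\dots,r\}$ to its vertices. For $r$-fragments $F,F'$, the graph $F\circ F'$ is obtained from their disjoint union by joining, for each $j$, the two vertices with label $j$. If this joins two vertices of the same sign, we put $\chi(F\circ F')=0$.
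\end{de}

Matrices such as the following are called edge connection matrices; see \cite{FLS,Sz}.

\begin{lem}\label{conn}
For each $r$, the matrix $(\chi(F\circ F'))$, with rows and columns indexed by $r$-fragments, has finite rank.
\end{lem}

\pf For a nonempty set $B$ of labels, let $F_B$ be the union of the components of $F$ which carry a label in $B$. Let $F_\emptyset$ be the union of the components without labels. Put $\chi_B(F,F')=1/p_k$ if $F_B$ and $F'_B$ carry no labels outside $B$ and $F_B\circ F'_B\cong\Gamma_k$. Put $\chi_B(F,F')=0$ in all other cases. Then
$$\chi(F\circ F')=\chi(F_\emptyset)\,\chi(F'_\emptyset)\sum_{\mathcal B}\prod_{B\in\mathcal B}\chi_B(F,F'),$$
where $\mathcal B$ runs over the partitions of the set of labels. Indeed, only the partition determined by the components of $F\circ F'$ can contribute.

The number $\chi_B(F,F')$ depends only on the labelled isomorphism types of $F_B$ and $F'_B$. By (\ref{iso})(ii), it vanishes unless one of them has at most $r^2$ vertices, and there are finitely many such types. So, after equal rows and equal columns are identified, $\chi_B$ is supported on the union of finitely many rows and finitely many columns. It therefore has finite rank. Finite sums and entrywise products of matrices of finite rank have finite rank, and the lemma follows. \eop

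\end{document}
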